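\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{glemma}[lemma]{Gauge Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathfrak F}
\newcommand{\fT}{\mathfrak T}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathfrak i}
\newcommand{\um}{\underline m}
\newcommand{\ul}{\underline\ell}
\newcommand{\id}{\mathrm{id}}

\title{The holonomy of a singular leaf through gauge transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Laurent-Gengoux and Ryvkin that attach a long exact sequence to a fibration of NQ-manifolds, and higher holonomies to a singular leaf. Every sphere in the base is obtained from the constant sphere by a gauge transformation that also acts on the total space. The holonomy is the boundary value of this transformation, and exactness follows from its invertibility.
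\end{abstract}

\tableofcontents

\section*{Introduction}

Loops in a leaf $L$ of a regular foliation act on a transversal by holonomy. For a leaf of a singular foliation $\F$, Dazord \cite{Dazord} obtained an action on the leaf space of the transverse foliation $\fT_\ell$. Assuming a complete Ehresmann connection, Laurent-Gengoux and Ryvkin \cite{LGR} extended it to group morphisms
\[
Hol\colon \pi_n(L,\ell)\longrightarrow\Gamma(\pi_{n-1}(\fT_\ell)),\qquad n\geq1,
\]
whose values at any point $m$ of the transversal make the sequence
\[
\cdots\to\pi_n(\fT_\ell,m)\to\pi_n(\F,m)\to\pi_n(L,\ell)\to\pi_{n-1}(\fT_\ell,m)\to\cdots
\]
exact. Here $\F$ is restricted to a neighborhood of $L$, and the homotopy groups of a foliation are those of its universal NQ-manifold \cite{LLS}. They deduce this from a theorem on fibrations $P\colon\M\to B[1]$ of an NQ-manifold over a Lie algebroid, which generalizes one of Brahic and Zhu \cite{BZ}. See also \cite{Zeng} for fibrations of Lie $\infty$-algebroids.

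The proof in \cite[\S1.2]{LGR} follows the topological one. It builds horizontal lifts of homotopies from a flow on a fiber product of NQ-manifolds, shows that they are compatible with restriction, and uses a lift with one more parameter to push homotopies into the fiber. The properties of the connecting map are then checked one at a time, by further lifts and concatenations.

\begin{question}
Can the exact sequence be obtained without constructing horizontal lifts of homotopies?
\end{question}

We show that it can. A compactly supported section of $B$ generates compatible flows on $B[1]$ and on $\M$. Finite products of such flows, depending on parameters, are our gauge transformations. We need one lemma about them, and it concerns the Lie algebroid $B$ alone: homotopic maps from a cube to $B[1]$ differ by a gauge transformation. An $n$-sphere of $B[1]$, viewed as a map on $[0,1]\times[0,1]^{n-1}$, can therefore be written $\sigma=g\,\ul$, with $\ul$ the constant map. Let $k$ be the value of $g$ on the top face. The connecting map is
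\[
\delta_m[\sigma]=[k\,\um],
\]
and multiplication by $gk^{-1}$ is a bijection from homotopies in the fiber to homotopies lying over $\sigma$. This single bijection shows that $\delta$ is well defined and multiplicative, and gives exactness on both sides of it. Smoothness in $m$ and centrality hold because $k$ is a family of automorphisms of the fiber. No fiber product is formed, and completeness is used only for time-independent sections (see Remark \ref{rem:complete}).

The ingredients have the following origins. Gauge transformations of this type, and their interpretation as homotopies, are due to Bojowald, Kotov and Strobl \cite{BKS,KS}. For related descriptions of homotopies by differential equations, see \cite{CF,SS,BP}. Flows of horizontal sections already serve in \cite{LGR} to identify the fibers with one another. Deducing fibration properties from equivariance is the method of Palais and Cerf \cite{Palais,Cerf}, the use of finitely many complete flows is modeled on Gromov's composed sprays \cite{Gromov}, and $k$ is the analogue of the characteristic map of a bundle over a sphere \cite[\S18]{Steenrod}.

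Section \ref{sec:nq} proves the theorem on fibrations. Section \ref{sec:leaf} derives the theorem on singular leaves by the same reduction as in \cite{LGR}. We take the definitions from that article and use none of its lemmas.

\section{Homotopy groups of NQ-manifold fibrations}\label{sec:nq}

\subsection{NQ-manifolds and their homotopy groups}

\subsubsection{NQ-manifolds and flows}

The functions of an \emph{N-manifold} over $M$ form a sheaf of graded algebras $\mathcal O\simeq\Gamma(S^\bullet E^*)$, where $E=E_{-1}\oplus\dots\oplus E_{-d}$ is a graded vector bundle of finite rank. An \emph{NQ-manifold} $\M$ carries in addition a derivation $Q$ of degree $1$ with $Q^2=0$, and NQ-morphisms are required to intertwine these derivations. Let $\mathcal I$ be the ideal of functions of positive degree. Dualizing the action of $Q$ on $C^\infty(M)$ and on $\mathcal I/\mathcal I^2$ gives a complex
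\[
\cdots\to E_{-2}\to E_{-1}\stackrel{\rho}{\to}TM,
\]
the \emph{linear part} of $\M$, which is functorial. The \emph{leaves} of $\M$ are those of the singular foliation $\rho(\Gamma(E_{-1}))$. A Lie algebroid $B$ defines an NQ-manifold $B[1]$ with functions $(\Gamma(\wedge^\bullet B^*),Q_B)$. For $B=T\Sigma$ these are the differential forms $(\Omega(\Sigma),\dd)$.

We recall the standard construction of flows (compare \cite[Appendix A]{CF}).

\begin{lemma}\label{lem:flow}
A vector field $Y$ of degree $0$ on an N-manifold has a flow for all times, provided that the vector field $\underline Y$ it induces on the base is complete. A morphism relating two such vector fields intertwines their flows. If $[Q,Y]=0$, the flow preserves $Q$.
\end{lemma}

\begin{proof}
Functions of a given degree are the sections of a vector bundle of finite rank, and $Y(\varphi F)=\underline Y(\varphi)F+\varphi Y(F)$ for $\varphi$ of degree $0$. The equation $\partial_tF_t=YF_t$ is therefore a linear ordinary differential equation along each integral curve of $-\underline Y$. It has a unique solution $F_t=e^{tY}F_0$, which is smooth and defined for all $t$. By uniqueness, $e^{tY}$ is a one-parameter group of algebra automorphisms with the two stated properties.
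\end{proof}

\subsubsection{Spheres and homotopies}

Let $I=[0,1]$, and let $\Sigma$ be a manifold, possibly with corners. By a \emph{map} $\Sigma\to\M$ we mean an NQ-morphism $T[1]\Sigma\to\M$. Maps can be pulled back along smooth maps and glued along open covers. Each $m\in M$ gives a constant map $\um$. A \emph{homotopy} from $h_0$ to $h_1$ is a map $h\colon I\times\Sigma\to\M$, where $h_t$ denotes the restriction to $\{t\}\times\Sigma$. It is \emph{relative to} an open set $U\subset\Sigma$ if $h|_{I\times U}$ is pulled back from $U$.

An \emph{$n$-sphere at $m$} is a map $I^n\to\M$ equal to $\um$ near $\partial I^n$. For $n\geq1$, this amounts to a map on $S^n$ equal to $\um$ near the north pole. Homotopies of spheres are required to equal $\um$ near $I\times\partial I^n$. Reparametrizing $t$, we also take them to be pulled back from $I^n$ near $t=0$ and near $t=1$. Thus \emph{an $n$-sphere at $m$ is the same thing as a homotopy of $(n-1)$-spheres from $\um$ to $\um$.}

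The homotopy classes of $n$-spheres at $m$ form the set $\pi_n(\M,m)$, as in \cite{Severa,LGR}. For $n\geq1$ it is a group, with $[\sigma'][\sigma]=[\sigma*\sigma']$, where $*$ is concatenation in the last coordinate. Likewise, paths $I\to\M$ that are constant near their ends form, up to homotopy fixing the ends, the fundamental groupoid $\mathbf\Pi(\M)$. A path is a curve $a$ in $E_{-1}$ whose base curve has velocity $\rho(a)$. Hence $\pi_0(\M,m)$ is the leaf space $M/\M$, pointed by the leaf of $m$.

\begin{definition}
For $n\geq1$, $\Gamma(\pi_n(\M))$ is the group of sections $m\mapsto[\tau_m]\in\pi_n(\M,m)$ for which the $\tau_m$ can be chosen as the restrictions of one NQ-morphism $T[1]S^n\times M\to\M$, where $M$ has the zero differential. The group $\Gamma(\pi_0(\M))=\mathrm{Diff}(M/\M)$ consists of the permutations of the leaves induced by diffeomorphisms of $M$.
\end{definition}

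\subsection{The long exact sequence of a fibration}

\subsubsection{Fibrations and gauge transformations}

Let $B\to L$ be a Lie algebroid with anchor $\rho_B$. An NQ-morphism $P\colon\M\to B[1]$ is determined by a bundle map $P\colon E_{-1}\to B$ over a smooth map $p\colon M\to L$.

\begin{definition}[\cite{LGR}]\label{def:fibration}
The morphism $P$ is a \emph{fibration} if $p$ is a surjective submersion and $P$ is fiberwise onto. An \emph{Ehresmann connection} is a complement $H$ of $\ker P$ in $E_{-1}$. It lifts each $b\in\Gamma(B)$ to a section $\tilde b$ of $H$. It is \emph{complete} if, for all $b$ and $m$, the integral curve of $\rho(\tilde b)$ through $m$ exists as long as that of $\rho_B(b)$ through $p(m)$.
\end{definition}

Fix a fibration with a complete connection, and a point $\ell\in L$. The \emph{fiber} $\T_\ell\subset\M$ is the NQ-manifold over $p^{-1}(\ell)$ with bundles $\ker P,E_{-2},E_{-3},\dots$. It is cut out by the equation $P=\ul$, so a morphism $f$ to $\M$ takes values in $\T_\ell$ if and only if $Pf=\ul$.

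Let $b=(b_s)_{s\in\Sigma}$ be a smooth family of sections of $B$, each with compact support. Writing $\ii$ for contraction, consider the vector fields of degree $0$
\[
[\dd+Q_B,\ii_b]\ \text{ on }\ T[1]\Sigma\times B[1],
\qquad
[\dd+Q,\ii_{\tilde b}]\ \text{ on }\ T[1]\Sigma\times\M .
\]
They commute with the differentials and vanish on $\Omega(\Sigma)$. Their base vector fields $(0,\rho_B(b_s))$ and $(0,\rho(\tilde b_s))$ are complete. By Lemma \ref{lem:flow}, their time-one flows are NQ-automorphisms over $T[1]\Sigma$. We denote both by $e^b$. Their inverses are $e^{-b}$.

\begin{definition}
A \emph{gauge transformation} over $\Sigma$ is a word $g=e^{b_1}\cdots e^{b_N}$ in such families. It is \emph{trivial on} $U\subset\Sigma$ if all the $b_j$ vanish for $s\in U$. We put $g^{-1}=e^{-b_N}\cdots e^{-b_1}$.
\end{definition}

A word defines an automorphism of each of the two products above. Maps from $\Sigma$ to $B[1]$ or to $\M$ are the sections of these products over $T[1]\Sigma$, so $g$ acts invertibly on both kinds of maps. We shall use the following rules freely.
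\begin{enumerate}
\item[(G1)] The morphism $\id\times P$ commutes with $g$, because it relates $\ii_{\tilde b}$ to $\ii_b$. In particular $P(gf)=g\,Pf$.
\item[(G2)] For $\phi\colon\Sigma'\to\Sigma$, define $\phi^*g$ by pulling back the families. Then $T[1]\phi\times\id$ intertwines $\phi^*g$ and $g$, because it relates the corresponding contractions. In particular $\phi^*(gf)=(\phi^*g)(\phi^*f)$.
\item[(G3)] If $g$ is trivial on an open set $U$, then $gf$ is homotopic to $f$ relative to $U$. Indeed, apply the word $e^{tb_1}\cdots e^{tb_N}$ over $I\times\Sigma$ to the pull-back of $f$.
\end{enumerate}

\subsubsection{Gauge equivalence in the base}

For maps to $B[1]$, rule (G3) has a converse.

\begin{glemma}\label{lem:gauge}
If $h_0,h_1\colon I^n\to B[1]$ are homotopic relative to an open set $U$, then $h_1=g\,h_0$ for a gauge transformation $g$ that is trivial on $U$.
\end{glemma}

\begin{proof}
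Let $h$ be the homotopy, seen as a bundle map $T(I\times I^n)\to B$ over a map $\gamma\colon I\times I^n\to L$. Differing by a gauge transformation trivial on $U$ is an equivalence relation, and $I$ is connected. So it suffices to fix $t_0\in I$ and show that $h_t$ is equivalent to $h_{t_0}$ for $t$ near $t_0$. We do so by gauging away the velocity $h(\partial_t)$.

Choose compactly supported sections $b_1,\dots,b_r$ that span $B$ over the compact image of $\gamma$. The sections $x\cdot b=\sum x_jb_j$ form a family over $\R^r$. The automorphism $e^{x\cdot b}$, followed by the projection to $B[1]$, is a bundle map $T\R^r\times B\to B$, which we write as
\[
(v,a)\longmapsto\alpha(x,y)\,v+\beta(x,y)\,a,\qquad v\in T_x\R^r,\quad a\in B_y .
\]
Its generator $\sum_j\big(x_j[Q_B,\ii_{b_j}]+\dd x_j\,\ii_{b_j}\big)$ restricts on $\{x=0\}$ to $\sum_j\dd x_j\,\ii_{b_j}$, whose time-one flow is the translation $a\mapsto a+\sum v_jb_j(y)$. Hence $\alpha(0,y)v=\sum v_jb_j(y)$. It follows that $\alpha$ is onto near $\{0\}\times\gamma(I\times I^n)$, and has a smooth right inverse $\alpha^+$ there. Consider the ordinary differential equation in $\R^r$, with parameter $s\in I^n$,
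\[
\partial_tu=-\alpha^+(u,\gamma)\,\beta(u,\gamma)\,h(\partial_t),\qquad u(t_0,s)=0 .
\]
By compactness it has a smooth solution on $J\times I^n$, for an interval $J$ that is a neighborhood of $t_0$ in $I$. This solution vanishes on $J\times U$, because $h(\partial_t)$ does.

By (G2), the map $h'=e^{u\cdot b}h$ on $J\times I^n$ satisfies $h'(\partial_t)=\alpha\,\partial_tu+\beta\,h(\partial_t)=0$. So contraction with $\partial_t$ kills the image of $h'^*$. That image is stable under $\dd$, and by Cartan's formula the Lie derivative along $\partial_t$ kills it too. Thus $h'_t=h'_{t_0}$, that is, $e^{u(t,\cdot)\cdot b}h_t=h_{t_0}$ for all $t\in J$.
\end{proof}

Note that if $f$ is a homotopy in $\M$ between two $(n-1)$-spheres of $\T_\ell$, then $Pf$ is an $n$-sphere of $B[1]$ at $\ell$.

\begin{proposition}\label{prop:key}
Let $\sigma$ be an $n$-sphere of $B[1]$ at $\ell$, with $n\geq1$. There is a gauge transformation $k$ over $I^{n-1}$, trivial near $\partial I^{n-1}$ and satisfying $k\,\ul=\ul$, with the following property. For every $m\in p^{-1}(\ell)$ and every $(n-1)$-sphere $\tau$ of $\T_\ell$ at $m$, these statements are equivalent:
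\begin{enumerate}
\item[(i)] $k\,\um$ is homotopic to $\tau$ in $\T_\ell$;
\item[(ii)] there is a homotopy $f$ in $\M$ from $\um$ to $\tau$ with $Pf=\sigma$;
\item[(iii)] there is a homotopy $f$ in $\M$ from $\um$ to $\tau$ with $[Pf]=[\sigma]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write points of $I^n$ as $(t,s)\in I\times I^{n-1}$. Pulling $\sigma$ back by $(\lambda,t,s)\mapsto(\lambda t,s)$ gives a homotopy from $\ul$ to $\sigma$, relative to a neighborhood of all faces other than $\{t=1\}$. By Lemma \ref{lem:gauge},
\[
\sigma=g\,\ul
\]
with $g$ trivial near those faces. Since $\sigma=\ul$ on a collar of $\{t=1\}$, we may reparametrize $t$ inside that collar and assume that $g$ is independent of $t$ near $t=1$. Put $k=g|_{t=1}$. It is trivial near $\partial I^{n-1}$, and $k\,\ul=\sigma|_{t=1}=\ul$.

Regard $k$ also as a word over $I^n$ that is independent of $t$, and let $w=gk^{-1}$. Then $w\,\ul=\sigma$. Moreover, $w$ acts as $k^{-1}$ near $\{t=0\}$ and as the identity near all other faces. By (G1), multiplication by $w$ is therefore a bijection
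\[
\{\text{homotopies from $k\,\um$ to $\tau$ lying over $\ul$}\}
\ \longrightarrow\
\{\text{homotopies from $\um$ to $\tau$ lying over $\sigma$}\}.
\]
So (i) and (ii) are equivalent. Clearly (ii) implies (iii). Given (iii), Lemma \ref{lem:gauge} yields $\sigma=g'Pf$ with $g'$ trivial near $\partial I^n$, and $g'f$ satisfies (ii).
\end{proof}

\subsubsection{Main result}

The following is the theorem of \cite[\S1.2.3]{LGR}.\footnote{For $n=1$ the target is printed there as $\mathrm{Diff}(M/\M)$. The last sentence of that statement shows that the leaf space of the fiber is meant.}

\begin{theorem}\label{thm:fibration}
Let $P\colon\M\to B[1]$ be a fibration admitting a complete Ehresmann connection, and let $i\colon\T_\ell\to\M$ be its fiber over $\ell$. There are group morphisms
\[
\delta\colon\pi_n(B[1],\ell)\longrightarrow\Gamma(\pi_{n-1}(\T_\ell)),\qquad n\geq1,
\]
whose values $\delta_m$ at any $m\in p^{-1}(\ell)$ make the sequence
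\[
\cdots\to\pi_n(\T_\ell,m)\xrightarrow{i_*}\pi_n(\M,m)\xrightarrow{P_*}\pi_n(B[1],\ell)\xrightarrow{\delta_m}\pi_{n-1}(\T_\ell,m)\to\cdots\to\pi_0(\M,m)
\]
exact. In particular, for $n=1$, the element $\delta[\sigma]\in\mathrm{Diff}(p^{-1}(\ell)/\T_\ell)$ fixes the leaf of $m$ exactly when $[\sigma]\in P_*\pi_1(\M,m)$. Finally, $\delta(\pi_2(B[1],\ell))$ is central in $\mathbf\Pi(\T_\ell)$.
\end{theorem}

\begin{proof}
\textbf{The connecting map.}
Given $\sigma$, take $k$ as in Proposition \ref{prop:key} and set $\delta_m[\sigma]=[k\,\um]$. The proposition says that
\begin{equation}\label{eq:delta}
\delta_m[\sigma]=[\tau]
\iff
\text{some homotopy $f$ in $\M$ from $\um$ to $\tau$ has $[Pf]=[\sigma]$.}
\end{equation}
So $\delta_m[\sigma]$ depends neither on $k$ nor on the representative $\sigma$.

Since $k\,\ul=\ul$, rule (G1) shows that $k$ restricts to an automorphism of $T[1]I^{n-1}\times\T_\ell$, equal to the identity near $\partial I^{n-1}$. For $n\geq2$, restricting it to the zero section $p^{-1}(\ell)\subset\T_\ell$ and projecting to $\T_\ell$ shows that $m\mapsto\delta_m[\sigma]$ belongs to $\Gamma(\pi_{n-1}(\T_\ell))$. For $n=1$, $k$ is an automorphism of $\T_\ell$. Its base diffeomorphism permutes the leaves, and sends the leaf of $m$ to $\delta_m[\sigma]$. This defines $\delta[\sigma]$ in both cases.

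\medskip\noindent
\textbf{Multiplicativity.}
Let $n\geq2$, and let $f,f'$ be homotopies from $\um$ to $\tau,\tau'$ lying over $\sigma,\sigma'$. Then $f*f'$ is a homotopy from $\um$ to $\tau*\tau'$ lying over $\sigma*\sigma'$. For $n=1$, concatenate instead a path over $\sigma$ from $m$ to $m'$ with a path over $\sigma'$ starting at $m'$. In both cases, \eqref{eq:delta} gives $\delta[\sigma*\sigma']=\delta[\sigma']\,\delta[\sigma]$.

\medskip\noindent
\textbf{Exactness at $\pi_n(B[1],\ell)$.}
Take $\tau=\um$ in \eqref{eq:delta}. The homotopies $f$ that occur are then the $n$-spheres of $\M$ at $m$, so $\delta_m[\sigma]$ is trivial exactly when $[\sigma]$ is in the image of $P_*$.

\medskip\noindent
\textbf{Exactness at $\pi_{n-1}(\T_\ell,m)$.}
By \eqref{eq:delta}, $[\tau]$ is in the image of $\delta_m$ exactly when there is a homotopy in $\M$ from $\um$ to $\tau$.

\medskip\noindent
\textbf{Exactness at $\pi_n(\M,m)$.}
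The morphism $P\circ i$ is constant. Conversely, let $f$ be a sphere with $[Pf]$ trivial. Lemma \ref{lem:gauge} gives $g\,Pf=\ul$ with $g$ trivial near $\partial I^n$. The sphere $gf$ lies in $\T_\ell$ by (G1), and is homotopic to $f$ by (G3).

\medskip\noindent
\textbf{Centrality.}
Let $n=2$, and let $c$ be a path in $\T_\ell$ from $m$ to $m'$. The square $(\mathrm{pr}_2^*k)(\mathrm{pr}_1^*c)\colon I^2\to\T_\ell$ restricts to $c$ on two opposite sides, and to $k\,\um$ and $k\,\underline{m'}$ on the other two. The two edge paths from $(0,0)$ to $(1,1)$ are homotopic in $I^2$. Pulling back gives $[c]\;\delta_m[\sigma]=\delta_{m'}[\sigma]\;[c]$.
\end{proof}

The next two remarks compare the result with \cite{LGR} and are not used later.

\begin{remark}
The right-hand side of \eqref{eq:delta} does not mention $H$. So $\delta$ is independent of the connection and natural for morphisms of fibrations. It also agrees with the connecting map of \cite{LGR}, which is the endpoint of one particular homotopy lying over $\sigma$.
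\end{remark}

\begin{remark}\label{rem:complete}
Horizontal lifting of homotopies requires completeness for time-dependent sections. This is strictly stronger than Definition \ref{def:fibration}, which is all that we used. For an example, let $B$ be the abelian Lie algebra $\R^2$, let $\M=T[1]\R^3\times B[1]$, and let the lift of $(\lambda,\mu)\in B$ have anchor
\[
\lambda(\partial_x+\varphi\,\partial_z)+\mu\,\partial_y,
\qquad
\varphi=\frac{z^2}{1+z^6(y-x^2)^2}.
\]
Suppose that an integral curve escapes at a finite time $t_*$. Then $\lambda\neq0$ and $|z|\to\infty$, and $|\dot z|\leq|\lambda|z^2$ gives $|z|^{-1}\leq|\lambda|\,|t-t_*|$. As $y-x^2$ is a polynomial of degree two in $t$, we get $|y-x^2|\geq C(t-t_*)^2\geq C'z^{-2}$ near $t_*$, with $C,C'>0$. Then $\varphi$ stays bounded, a contradiction. So the connection is complete. Yet the horizontal lift of the path $t\mapsto(1,2t)$ starting at $(0,0,2)$ has base curve $(t,t^2,2/(1-2t))$, which escapes at $t=1/2$.
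\end{remark}

\section{The higher holonomies of a leaf}\label{sec:leaf}

\subsection{The fibration attached to a leaf}

Let $\F$ be a singular foliation on $M$, that is, a locally finitely generated involutive sheaf of modules of vector fields. A \emph{geometric resolution} of $\F$ is a finite complex of vector bundles $\cdots\to E_{-2}\to E_{-1}\to TM$ whose sections resolve $\F$. By partitions of unity, exactness is a local condition and passes to open subsets. An NQ-manifold is \emph{universal} for $\F$ if its linear part is such a resolution. Laurent-Gengoux, Lavau and Strobl \cite{LLS} proved that every geometric resolution is the linear part of a universal NQ-manifold, and that any two universal NQ-manifolds of $\F$ are homotopy equivalent over $M$. The groups $\pi_n(\F,m)$ and $\Gamma(\pi_n(\F))$ are by definition those of any one of them.

\begin{definition}[\cite{LGR}]
A \emph{complete Ehresmann $\F$-connection} near a locally closed leaf $L$ consists of a neighborhood $M_L$ of $L$, a submersive projection $p\colon M_L\to L$, and a complete Ehresmann connection $H\subset TM_L$ for $p$ whose sections lie in $\F$.
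\end{definition}

The \emph{transverse foliation} $\fT_\ell$ on $S=p^{-1}(\ell)$ consists of the restrictions to $S$ of those vector fields of $\F$ that are tangent to $S$.

\begin{lemma}\label{lem:leaf}
Let $(M_L,p,H)$ be as above, let $\U$ be universal for $\F|_{M_L}$, and let $P\colon\U\to T[1]L$ be the NQ-morphism $Tp\circ\rho$. Then:
\begin{enumerate}
\item $P$ is a fibration with a complete Ehresmann connection;
\item its fiber $\T_\ell$ is universal for $\fT_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Local frames of $H$ lift through $\rho$, so a partition of unity gives a bundle map $j\colon H\to E_{-1}$ with $\rho\circ j=\id$. Hence $P$ is a fibration and $j(H)$ is a connection. It is complete, because $\rho(\tilde b)$ is the $H$-horizontal lift of $b$.

For the second item, let $K$ be the complex $\cdots\to E_{-2}\to\ker P\to\ker Tp$, with $\ker P$ in degree $-1$. The linear part of $\T_\ell$ is $K|_S$. For $e\in\Gamma(E_{-1})$, the vector field $\rho(e)$ is tangent to $S$ exactly when $e|_S$ lies in $\ker P$. Since sections extend from $S$, we get $\rho(\Gamma(K_{-1}|_S))=\fT_\ell$.

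It remains to prove exactness. Take a coordinate ball $V\subset L$ centered at $\ell$, and compactly supported vector fields $b_j$ equal to $\partial/\partial x_j$ on $V$. For each $x\in V$, the gauge transformation $e^{x\cdot b}$ over a point is an automorphism of $\U$, which maps $\T_\ell$ onto $\T_x$ by (G1). These isomorphisms depend smoothly on $x$, so they identify the complex $K|_{p^{-1}(V)}$ with the pull-back of $K|_S$ to $V\times S$. For $q\geq1$, every cycle in $\Gamma(K_{-q}|_S)$ therefore extends to a cycle in $\Gamma(E_{-q}|_{p^{-1}(V)})$. The extension is the boundary of a section of $E_{-q-1}=K_{-q-1}$, and we restrict that section to $S$.
\end{proof}

\subsection{Main theorem}

We now obtain the theorem of \cite[\S2.3.1]{LGR}.

\begin{theorem}
Let $\F$ be a singular foliation with a geometric resolution, and $L$ a locally closed leaf with a complete Ehresmann $\F$-connection $(M_L,p,H)$. For each $\ell\in L$ there are group morphisms
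\[
Hol\colon\pi_n(L,\ell)\longrightarrow\Gamma(\pi_{n-1}(\fT_\ell)),\qquad n\geq1,
\]
whose values at any $m\in p^{-1}(\ell)$ make the sequence
\[
\cdots\to\pi_n(\fT_\ell,m)\xrightarrow{i_*}\pi_n(\F|_{M_L},m)\xrightarrow{P_*}\pi_n(L,\ell)\xrightarrow{Hol|_m}\pi_{n-1}(\fT_\ell,m)\to\cdots
\]
exact. The first of them takes values in $\mathrm{Diff}(p^{-1}(\ell)/\fT_\ell)$, and the second in the center of the fundamental groupoid of $\fT_\ell$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:fibration} to the fibration of Lemma \ref{lem:leaf}, and put $Hol=\delta$. Maps $\Sigma\to T[1]L$ are ordinary smooth maps $\Sigma\to L$, so the base has homotopy groups $\pi_n(L,\ell)$. The total space and the fiber are universal for $\F|_{M_L}$ and $\fT_\ell$, so their homotopy groups are those in the statement.
\end{proof}

\end{document}
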